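\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\RR}{\mathbb{R}^3}
\newcommand{\La}{\Lambda}
\newcommand{\hl}{\mathfrak{H}_\Lambda}
\newcommand{\D}{\mathcal{D}^0}
\newcommand{\Pm}{\mathcal{P}^0_-}
\newcommand{\Pp}{\mathcal{P}^0_+}
\newcommand{\C}{\mathrm{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MC}{\mathscr{M}_{\mathscr{C}}}
\newcommand{\Odd}{\mathscr{E}_{-1}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\nl}[1]{\lVert #1\rVert}
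\newcommand{\hs}[1]{\lVert #1\rVert_{\mathfrak{S}_2}}
\newcommand{\ex}[1]{\lVert #1\rVert_{\mathrm{Ex}}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\head}[1]{\medskip\begin{center}\textsc{#1}\end{center}}

\title{\textbf{A short existence proof for the positronium\\ in the Bogoliubov-Dirac-Fock model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sok showed that the Bogoliubov-Dirac-Fock energy without external field has a minimizer among the charge-conjugation symmetric states of odd parity. This minimizer describes the ortho-positronium. We give a short proof of his theorem. Completing the square in the exchange term writes the energy as a vacuum energy plus twice an eigenvalue of a linear operator, and in this form one can pass to the weak limit along any minimizing sequence. The same identity gives the equation of the minimizers, the expansion of their energy and their non-relativistic limit.
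\end{abstract}

\tableofcontents

\section{Introduction and main results}

\head{The Dirac operator and charge conjugation}

We work in units where the bare electron mass, the speed of light and $\hbar$ equal $1$. The free Dirac operator on $\mathfrak{H}=L^2(\RR,\mathbb{C}^4)$ is then $D_0=\beta-i\boldsymbol{\alpha}\cdot\nabla$, with the Dirac matrices in their standard representation \cite{Th}. Electrons and positrons are exchanged by the antiunitary involution
\[
\C(\psi_1,\psi_2,\psi_3,\psi_4)^{\mathrm T}=(\overline{\psi}_4,-\overline{\psi}_3,-\overline{\psi}_2,\overline{\psi}_1)^{\mathrm T}.
\]
It satisfies $\C D_0\C=-D_0$ and $|\C\psi(x)|=|\psi(x)|$.

\head{BDF model}

The Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane \cite{CI} is the Hartree-Fock theory of quantum electrodynamics without photons; see \cite{stab,ptf,mf,at} for its mathematical theory. Its parameters are a coupling constant $\alpha>0$ and a cut-off $\La>0$. The one-body space $\hl\subset\mathfrak{H}$ consists of the functions whose Fourier transform is supported in $B(0,\La)$. We denote by $\Pi_\La$ the projector onto $\hl$, and by $1$ the identity of $\hl$.

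The free vacuum is $\Pm=\chi_{(-\infty,0)}(\D)$, where $\D$ is the dressed Dirac operator of \cite{ls,mf}, recalled at the end of this section. We put
\[
\Pp=1-\Pm,\qquad T=|\D|,\qquad m=\inf\sigma(T).
\]
A state is an orthogonal projector $P$ of $\hl$ such that $Q=P-\Pm$ lies in the Hilbert-Schmidt class $\mathfrak{S}_2$. With $Q^{\pm\pm}=\mathcal{P}^0_\pm Q\mathcal{P}^0_\pm$, its charge is $\Tr(Q^{++}+Q^{--})$. Its energy in the absence of external field is
\[
\E^0_{\mathrm{BDF}}(P)=\Tr\big(\D(Q^{++}+Q^{--})\big)+\frac{\alpha}{2}D(\rho_Q,\rho_Q)-\frac{\alpha}{2}\ex{Q}^2,
\]
where $\rho_Q(x)=\Tr_{\mathbb{C}^4}Q(x,x)$ and
\[
D(\rho,\rho)=4\pi\int\frac{|\widehat{\rho}(k)|^2}{|k|^2}\,dk,\qquad \ex{Q}^2=\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy .
\]
The Fourier transform is unitary, so that $D$ is the usual Coulomb form.

\head{Minimizers and critical points}

The positronium is a bound electron-positron pair. It cannot be the ground state of charge zero, which is $\Pm$. The idea of Sok \cite{pos} is to keep it apart from the vacuum by a symmetry and a parity condition. Let $\MC$ be the set of states with $\C P\C=1-P$, and let
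\[
\Odd=\big\{P\in\MC:\ \dim(\Ran P\cap\Ran\Pp)\text{ is odd}\big\},\qquad E_{1,1}=\inf_{\Odd}\E^0_{\mathrm{BDF}}.
\]
With the notation
\[
N_\psi=\proj{\psi}-\proj{\C\psi},
\]
the simplest elements of $\Odd$ are the \emph{bare pairs} $\Pm+N_\psi$, where $\psi\in\Ran\Pp$ is normalized.

The binding energy is governed by the Choquard-Pekar problem
\[
\E_{\CP}(\phi)=\nl{\nabla\phi}^2-D(|\phi|^2,|\phi|^2),\qquad E_{\CP}=\inf\{\E_{\CP}(\phi):\ \phi\in H^1(\RR),\ \nl{\phi}=1\}<0,
\]
where $\nl{\cdot}$ is the $L^2$ norm. By \cite{L}, this problem has a smooth positive minimizer $\phi_{\CP}\in H^2(\RR)$, unique up to translation and phase.

We prove the three main theorems of \cite{pos}. The constant $v=g_1'(0)$ in their statements is defined by \eqref{Dform} below.

\begin{theorem}\label{main}
There are $\alpha_0,\La_0,L_0>0$ with the following property. If
\begin{equation}\label{regime}
0<\alpha\le\alpha_0,\qquad \La\ge\La_0,\qquad \alpha\log\La\le L_0,
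\end{equation}
then $\E^0_{\mathrm{BDF}}$ attains its infimum on $\Odd$, and
\begin{equation}\label{upper}
E_{1,1}\le 2m+\frac{\alpha^2m}{v^2}E_{\CP}+\mathcal{O}(\alpha^3).
\end{equation}
\end{theorem}

\begin{theorem}\label{form}
In the regime \eqref{regime},
\[
E_{1,1}=2m+\frac{\alpha^2m}{v^2}E_{\CP}+\mathcal{O}(\alpha^3).
\]
Every minimizer can be written $\overline{P}=e^A(\Pm+N_{\psi_+})e^{-A}$, with a normalized $\psi_+\in\Ran\Pp$ and a skew-adjoint $A\in\mathfrak{S}_2(\hl)$ such that
\[
A\psi_+=A\C\psi_+=0,\qquad A=[[A,\Pm],\Pm],\qquad \C A\C=A,\qquad \hs{A}\lesssim\alpha .
\]
\end{theorem}

For a Hilbert-Schmidt operator $W$, let $R_W$ have the kernel $W(x,y)/|x-y|$, and set
\[
D_W=\D-\alpha\Pi_\La R_W\Pi_\La\quad\text{on }\hl,\qquad \bpi_W=\chi_{(-\infty,0)}(D_W).
\]
States of $\MC$ have zero density, so the mean-field operator of $P\in\MC$ is $D_{P-\Pm}$.

\begin{theorem}\label{nonrel}
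In the regime \eqref{regime}, let $\overline{P}=\Pm+Q$ be a minimizer. There is a normalized $\psi_e\in\hl$ such that
\[
\overline{P}=\bpi_Q+N_{\psi_e},\qquad D_Q\psi_e=\mu_e\psi_e,\qquad D_Q\C\psi_e=-\mu_e\C\psi_e,\qquad \alpha^2\lesssim m-\mu_e\lesssim\alpha^2,
\]
and $\Ran\overline{P}\cap\Ran(1-\bpi_Q)=\mathbb{C}\psi_e$.

Let $\varphi_e,\chi_e$ be the upper and lower spinors of $\psi_e$. Put $\lambda=v^2/(\alpha m)$ and $\widetilde{\varphi}_e(x)=\lambda^{3/2}\varphi_e(\lambda x)$. Then $\nl{\chi_e}\lesssim\alpha$, and as $\alpha\to0$ within \eqref{regime},
\[
\inf\big\{\nl{\widetilde{\varphi}_e(\cdot+z)-\phi_{\CP}\,\xi}_{H^1}:\ z\in\RR,\ \xi\in\mathbb{C}^2,\ |\xi|=1\big\}\longrightarrow0 .
\]
\end{theorem}

In particular $[D_Q,\overline{P}]=0$, which is the critical point equation of the BDF energy with no symmetry imposed.

\begin{remark}
In \cite{pos}, $\Odd$ is introduced as the connected component of $\MC$ containing the bare pairs, and is then identified with the set of odd states. We do not need this identification. That component consists of odd states by Lemma \ref{parity}, and it contains every minimizer by Theorem \ref{form} (replace $A$ by $tA$, $0\le t\le1$). The theorems therefore hold for either definition.
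\end{remark}

\begin{notation}
Constants $K$, and those implicit in $\lesssim$ and $\mathcal{O}$, are positive and depend on neither $\alpha$ nor $\La$. We always assume $\alpha\le1/8$, and we decrease $\alpha_0$ and $L_0$ when needed.
\end{notation}

\head{Earlier work}

The only earlier proof that we know is the one in \cite{pos}; see \cite{dipos} for other symmetry classes. It selects a special minimizing sequence by the Borwein-Preiss principle and studies the first and second variations on the manifold $\MC$. The main difficulty is to show that the electron wave function keeps its full norm in the weak limit. This is deduced from a uniform gap above the lowest positive eigenvalue, which is obtained from the non-relativistic limit and the non-degeneracy of $\phi_{\CP}$.

Our argument uses none of these tools. The weak limit of the wave function solves a linear equation, so it can simply be normalized, and Lemma \ref{square} shows that this costs no energy. No result of \cite{pos} is assumed. We do borrow from it the choice of trial state and the observation that exchange operators converge strongly along weakly convergent sequences.

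Several other ingredients are classical. Linearizing an attractive interaction by an auxiliary field is a standard device for the polaron and in Hartree-Fock theory; compare \cite{BLS} and the two-variable energies of \cite{CLB}. Translating a sequence so that its weak limit is a non-zero solution is in the spirit of Brezis and Lieb \cite{BL}. The positivity \eqref{coercive} is the stability estimate of \cite{stab}, and Lemma \ref{square} is a form of the change of reference projector in \cite{ptf}. The parity is the $\mathbb{Z}_2$-index of quasi-free fermions \cite{CHO}, and we treat it with the algebra of \cite{ASS}.

\head{Remarks and notations about $\D$}

We take the following facts from \cite{mf}; see also \cite{ls} and \cite[Appendix A]{sok}. For $\alpha<4/\pi$, the operator $\D$ is the Fourier multiplier on $B(0,\La)$ with symbol
\begin{equation}\label{Dform}
g_0(|p|)\beta+g_1(|p|)\,\boldsymbol{\alpha}\cdot\frac{p}{|p|},\qquad 1\le g_0(r),\qquad r\le g_1(r)\le rg_0(r),
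\end{equation}
and the vector $\mathbf{g}(p)=\big(g_0(|p|),g_1(|p|)p/|p|\big)\in\mathbb{R}^4$ solves
\begin{equation}\label{scf}
\mathbf{g}(p)=(1,p)+\frac{\alpha}{4\pi^2}\int_{|q|<\La}\frac{1}{|p-q|^2}\,\frac{\mathbf{g}(q)}{|\mathbf{g}(q)|}\,dq .
\end{equation}
Thus $\C\D\C=-\D$, and $T$ is a bounded multiplier with symbol $|\mathbf{g}(p)|\ge\sqrt{1+p^2}$.

The next estimates follow from those of \cite[Appendix A]{sok}. For completeness we derive them from \eqref{scf} in Section \ref{sec:free}.

\begin{lemma}\label{free}
In the regime \eqref{regime}, $g_0\le6/5$, $m=g_0(0)$ and $1\le v\le6/5$. The symbol $w(p)$ of $T^2-m^2$ satisfies
\[
w(p)\ge\tfrac12p^2,\qquad |w(p)-v^2p^2|\lesssim p^2\big(\alpha+\min(|p|,1)\big).
\]
\end{lemma}

We shall use $w$ through the following identity. It holds for normalized $\psi\in\hl$, as one sees by expanding the last square:
\begin{equation}\label{kinetic}
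2\langle\D\psi,\psi\rangle=2m+\frac1m\int w|\widehat{\psi}|^2-\frac1m\nl{(\D-m)\psi}^2 .
\end{equation}

\section{Description of the model}

\subsection{The energy of $\C$-symmetric states}

Let $\mathcal{X}$ be the real Hilbert space of self-adjoint $W\in\mathfrak{S}_2(\hl)$ with $\C W\C=-W$, and let
\[
\BB=\{W\in\mathcal{X}:\ \hs{W}\le2\}.
\]
If $P\in\MC$, then $Q=P-\Pm\in\mathcal{X}$. The symmetry gives $Q^{--}=-\C Q^{++}\C$, so the charge is zero. It also gives $\rho_Q=-\overline{\rho_Q}$, so the real function $\rho_Q$ vanishes. Since $Q^2=Q^{++}-Q^{--}$, we obtain $\E^0_{\mathrm{BDF}}(P)=\E(Q)$, where $\E$ is the quadratic form
\[
\E(W)=\Tr(TW^2)-\frac{\alpha}{2}\ex{W}^2,\qquad W\in\mathcal{X}.
\]
Kato's inequality $|x|^{-1}\le\frac{\pi}{2}|\nabla|$ yields
\begin{equation}\label{coercive}
\ex{W}^2\le\frac{\pi}{2}\Tr(TW^2),\qquad \E(W)\ge\frac12\Tr(TW^2)\ge\frac m2\hs{W}^2 .
\end{equation}
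As $T$ is bounded, $\E^{1/2}$ is an equivalent Hilbert norm on $\mathcal{X}$, and $\ex{\cdot}$ is a continuous norm. Both are therefore weakly lower semi-continuous. Note also that $\E(W)\le2m$ implies $W\in\BB$. The scalar product of $\ex{\cdot}$ on self-adjoint operators is $\langle W,W'\rangle_{\Ex}=\Tr(R_WW')$.

For $f\in H^1(\RR,\mathbb{C}^4)$ put $V_f=|f|^2*|\cdot|^{-2}$. By Hardy's inequality, and by splitting the integral at distance $r>0$,
\begin{equation}\label{V}
V_f(x)\le4\nl{\nabla f}^2,\qquad V_f(x)\le r^{-2}\nl{f}^2+4\pi r\sup_{B(x,r)}|f|^2 .
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}\label{R}
|R_Wf(x)|^2\le V_f(x)\int|W(x,y)|^2dy,\qquad\text{hence}\qquad \nl{R_Wf}\le2\hs{W}\nl{\nabla f}.
\end{equation}
Hardy's inequality also shows that $\hs{R_W}\le2\La\hs{W}$ for $W\in\mathcal{X}$. Finally, expanding $|N_f(x,y)|^2$ and using \eqref{V}, we have for normalized $f$
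\begin{equation}\label{pair}
\tfrac12\ex{N_f}^2=D(|f|^2,|f|^2)-D(f^*\C f,f^*\C f),\qquad \hs{R_{N_f}}\le4\nl{\nabla f}.
\end{equation}

\subsection{The polarized vacuum and the parity}

For $W\in\BB$ we set
\[
\gamma_W=\bpi_W-\Pm,\qquad \mu(W)=\inf\sigma(|D_W|).
\]
The three lemmas below are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{vacuum}
For $W\in\BB$ we have $\mu(W)\ge1/2$, $\C D_W\C=-D_W$ and $\bpi_W\in\MC$. The map $W\mapsto\gamma_W$ is continuous for the $\mathfrak{S}_2$ norm. If $W_n\rightharpoonup W$ weakly in $\BB$, then $D_{W_n}\to D_W$ and $\bpi_{W_n}\to\bpi_W$ in the strong operator topology.
\end{lemma}

For $P,P'\in\MC$, let
\[
n(P,P')=\dim\Ker(P-P'-1)=\dim(\Ran P\cap\Ker P').
\]

\begin{lemma}\label{parity}
The parity of $n(P,P')$ is locally constant on $\MC\times\MC$. For $W\in\BB$ and $P\in\MC$, one has $P\in\Odd$ if and only if $n(P,\bpi_W)$ is odd.
\end{lemma}

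The energy of the vacuum polarized by $W$, together with that of the field $W$, is
\[
F(W)=\E(\gamma_W)+\frac{\alpha}{2}\ex{\gamma_W-W}^2\ge0 .
\]

\begin{lemma}[Completing the square]\label{square}
For $W\in\BB$ and $P=\Pm+Q\in\MC$,
\begin{equation}\label{key}
\E(Q)+\frac{\alpha}{2}\ex{Q-W}^2=F(W)+\Tr\big(|D_W|(P-\bpi_W)^2\big).
\end{equation}
\end{lemma}

\section{Proof of Theorem \ref{main}}

\subsection{Strategy and tools of the proof}

We replace the constrained problem by the minimization of $F(W)+2\mu(W)$ over the weakly compact ball $\BB$. The two problems are linked by the following consequences of \eqref{key}.

\begin{proposition}\label{dual}\leavevmode
\begin{enumerate}
\item[(a)] If $\Pm+Q\in\Odd$ and $\E(Q)<2m$, then
\[
F(Q)+2\mu(Q)\le\E(Q),
\]
and $\mu(Q)$ is an eigenvalue of $D_Q$.
\item[(b)] Let $W\in\BB$, and let $\psi$ be a normalized eigenvector of $D_W$ with eigenvalue $\mu>0$. If $F(W)+2\mu\le E_{1,1}$, then equality holds, $W=\gamma_W+N_\psi$, and $\Pm+W$ is a minimizer for $E_{1,1}$.
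\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $P=\Pm+Q$. We have $Q\in\BB$. By Lemma \ref{parity}, $P-\bpi_Q$ has the eigenvalue $1$, and by $\C$-symmetry it also has the eigenvalue $-1$. Hence $\hs{P-\bpi_Q}^2\ge2$, and \eqref{key} with $W=Q$ gives the inequality. In particular $\mu(Q)<m$. The spectrum of $D_Q$ is symmetric, so it contains $\mu(Q)$. Since $D_Q-\D$ is compact, this point is an eigenvalue by Weyl's theorem.

(b) We have $\psi\in\Ker\bpi_W$ and $\C\psi\in\Ran\bpi_W$. So $P'=\bpi_W+N_\psi$ belongs to $\MC$ and $n(P',\bpi_W)=1$. By Lemma \ref{parity}, $P'\in\Odd$. For $Q'=P'-\Pm$, identity \eqref{key} gives
\[
E_{1,1}+\frac{\alpha}{2}\ex{Q'-W}^2\le\E(Q')+\frac{\alpha}{2}\ex{Q'-W}^2=F(W)+2\mu\le E_{1,1}.
\]
Thus $Q'=W$, and all the inequalities are equalities.
\end{proof}

\subsection{Upper bound of $E_{1,1}$}

Let $\lambda=v^2/(\alpha m)$ and $f(x)=\lambda^{-3/2}\phi_{\CP}(x/\lambda)\,(1,0,0,0)^{\mathrm T}$. Then $\nl{\nabla f}\lesssim\alpha$, $\nl{\Delta f}\lesssim\alpha^2$ and $f^*\C f=0$. The scaling is chosen so that, for all $u\in H^1$ and $\widetilde{u}(x)=\lambda^{3/2}u(\lambda x)$,
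\begin{equation}\label{scaling}
\frac{v^2}{m}\nl{\nabla u}^2-\alpha D(|u|^2,|u|^2)=\frac{\alpha^2m}{v^2}\,\E_{\CP}(\widetilde{u}).
\end{equation}

Put $f_+=\Pp\Pi_\La f$ and $\psi=f_+/\nl{f_+}$. For $|p|<\La$, \eqref{Dform} gives
\[
|\widehat{f}-\widehat{f}_+|^2=\frac12\Big(1-\frac{g_0}{|\mathbf{g}|}\Big)|\widehat{f}|^2\le\frac{g_1^2}{4g_0^2}|\widehat{f}|^2\le p^2|\widehat{f}|^2 .
\]
The bound by $p^2|\widehat f|^2$ also holds for $|p|\ge\La\ge1$. Hence $\nl{f-f_+}\lesssim\alpha$ and $\nl{f_+}^2=1-\mathcal{O}(\alpha^2)$, and therefore
\[
\nl{\psi-f}\lesssim\alpha,\qquad |\widehat{\psi}|^2\le(1+K\alpha^2)|\widehat{f}|^2 .
\]
Since $\int|p|^3|\widehat{f}|^2\le\nl{\nabla f}\nl{\Delta f}\lesssim\alpha^3$, Lemma \ref{free} and \eqref{kinetic} give
\[
\Tr(TN_\psi^2)=2\langle\D\psi,\psi\rangle\le2m+\frac{v^2}{m}\nl{\nabla f}^2+K\alpha^3 .
\]
For the exchange term we use convexity, \eqref{pair} and $\hs{N_\psi-N_f}\le4\nl{\psi-f}$:
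\[
\tfrac12\ex{N_\psi}^2\ge\tfrac12\ex{N_f}^2-\hs{R_{N_f}}\hs{N_\psi-N_f}\ge D(|f|^2,|f|^2)-K\alpha^2 .
\]
As $E_{1,1}\le\E(N_\psi)$, the bound \eqref{upper} follows from \eqref{scaling} with $u=f$. For $\alpha_0$ small, it implies
\begin{equation}\label{binding}
2m-E_{1,1}\gtrsim\alpha^2 .
\end{equation}

\subsection{Existence of a minimizer for $E_{1,1}$}

In view of \eqref{binding}, the next statement completes the proof of Theorem \ref{main}. It does not require $\alpha\log\La$ to be small.

\begin{proposition}\label{exist}
Assume $\alpha\le1/8$ and $E_{1,1}<2m$. Then every minimizing sequence for $E_{1,1}$ has a subsequence which, after translations, converges in $\Pm+\mathfrak{S}_2$ to a minimizer.
\end{proposition}

\begin{proof}
Let $\Pm+Q_n$ be a minimizing sequence. We may assume $\E(Q_n)\le2m-2\delta$ for some $\delta>0$. By Proposition \ref{dual}(a) there are normalized $\psi_n\in\hl$ such that
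\begin{equation}\label{seq}
D_{Q_n}\psi_n=\mu_n\psi_n,\qquad \tfrac12\le\mu_n\le m-\delta,\qquad F(Q_n)+2\mu_n\le\E(Q_n).
\end{equation}

\noindent -- \emph{The $\psi_n$ do not vanish.} By \eqref{V} and \eqref{R}, for every $r>0$,
\[
\delta\le\nl{(\D-\mu_n)\psi_n}\le\alpha\nl{R_{Q_n}\psi_n}\le2\alpha\big(r^{-2}+4\pi r\nl{\psi_n}_{L^\infty}^2\big)^{1/2}.
\]
The choice $r=4\alpha/\delta$ shows that $\inf_n\nl{\psi_n}_{L^\infty}>0$. The problem is translation invariant, so we may assume $\inf_n|\psi_n(0)|>0$. Along a subsequence,
\[
Q_n\rightharpoonup W\in\BB,\qquad \psi_n\rightharpoonup\psi,\qquad \mu_n\to\mu\ge\tfrac12 .
\]
Because of the cut-off, evaluation at $0$ is a bounded linear map on $\hl$. Hence $\psi\ne0$.

\medskip
\noindent -- \emph{Passing to the limit.} By Lemma \ref{vacuum}, $D_{Q_n}\to D_W$ strongly. Letting $n\to\infty$ in $\langle\psi_n,D_{Q_n}f\rangle=\mu_n\langle\psi_n,f\rangle$, for $f\in\hl$, we get $D_W\psi=\mu\psi$.

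By the same lemma, $\gamma_{Q_n}\to\gamma_W$ strongly. This sequence is bounded in $\mathfrak{S}_2$, because $\E(\gamma_{Q_n})\le F(Q_n)\le2m$. So it converges to $\gamma_W$ weakly in $\mathcal{X}$. Both terms of $F$ are squares of weakly lower semi-continuous norms, and \eqref{seq} yields
\[
F(W)+2\mu\le\liminf_n\big(F(Q_n)+2\mu_n\big)\le E_{1,1}.
\]
Proposition \ref{dual}(b), applied to $\psi/\nl{\psi}$, shows that $\Pm+W$ is a minimizer.

Finally, $Q_n\rightharpoonup W$ and $\E(Q_n)\to\E(W)$. Since $\E^{1/2}$ is an equivalent Hilbert norm, $Q_n\to W$ in $\mathfrak{S}_2$.
\end{proof}

\subsection{Proof of Theorems \ref{form} and \ref{nonrel}}

Let $\overline{P}=\Pm+Q$ be any minimizer. By Proposition \ref{dual}(a), $\mu=\mu(Q)<m$ is an eigenvalue of $D_Q$. Let $\psi$ be a normalized eigenvector, and write $\gamma=\gamma_Q$ and $N=N_\psi$. Part (b) with $W=Q$ gives
\begin{equation}\label{split}
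Q=\gamma+N,\qquad E_{1,1}=\E(\gamma)+\frac{\alpha}{2}\ex{N}^2+2\mu .
\end{equation}
This proves the equations of Theorem \ref{nonrel} and the statement on ranges, with $\psi_e=\psi$ and $\mu_e=\mu$. By \eqref{binding}, it also gives $m-\mu\gtrsim\alpha^2$.

\head{A priori estimates}

By \eqref{R}, $\nl{(\D-\mu)\psi}\le4\alpha\nl{\nabla\psi}$. With Lemma \ref{free} we get
\[
m^2+\tfrac12\nl{\nabla\psi}^2\le\nl{\D\psi}^2\le\big(m+4\alpha\nl{\nabla\psi}\big)^2 .
\]
Hence
\begin{equation}\label{ap1}
\nl{\nabla\psi}\lesssim\alpha,\qquad \nl{(\D-\mu)\psi}\lesssim\alpha^2 .
\end{equation}
Now $|\D-\mu|\ge(T-m)+(m-\mu)$, and these operators are non-negative and commute. Therefore
\begin{equation}\label{ap2}
m-\mu\lesssim\alpha^2,\qquad \nl{(T-m)\psi}\lesssim\alpha^2,\qquad \nl{(\D-m)\psi}\lesssim\alpha^2 .
\end{equation}
Since $E_{1,1}<2m$, it follows from \eqref{split} and \eqref{coercive} that
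\begin{equation}\label{ap3}
\hs{\gamma}^2+\ex{\gamma}^2+\alpha\ex{N}^2\lesssim m-\mu\lesssim\alpha^2 .
\end{equation}
In Fourier space, the lower spinor of $(\D-\mu)\psi$ is
\[
g_1\,\frac{\boldsymbol{\sigma}\cdot p}{|p|}\,\widehat{\varphi}_e-(g_0+\mu)\widehat{\chi}_e ,
\]
where $\boldsymbol{\sigma}$ is the vector of Pauli matrices. As $g_1\lesssim|p|$, \eqref{ap1} gives $\nl{\chi_e}\lesssim\alpha$.

\head{Lower bound of $E_{1,1}$}

We insert $2\mu=\Tr(D_QN)=2\langle\D\psi,\psi\rangle-\alpha\langle\gamma+N,N\rangle_{\Ex}$ in \eqref{split} and drop $\E(\gamma)\ge0$. With \eqref{pair}, this gives
\[
E_{1,1}\ge2\langle\D\psi,\psi\rangle-\alpha D(|\psi|^2,|\psi|^2)-4\alpha\hs{\gamma}\nl{\nabla\psi}.
\]
The last term is $\mathcal{O}(\alpha^3)$ by \eqref{ap1} and \eqref{ap3}. By Lemma \ref{free}, the symbol $w/(|\mathbf{g}|+m)$ of $T-m$ is $\gtrsim\min(p^2,|p|)$. Thus
\[
\int|w-v^2p^2|\,|\widehat{\psi}|^2\lesssim\alpha\nl{\nabla\psi}^2+\nl{\nabla\psi}\,\nl{(T-m)\psi}\lesssim\alpha^3 .
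\]
By \eqref{kinetic}, \eqref{ap2} and \eqref{scaling},
\begin{equation}\label{lower}
E_{1,1}\ge2m+\frac{\alpha^2m}{v^2}\,\E_{\CP}(\widetilde{\psi})-K\alpha^3,\qquad \widetilde{\psi}(x)=\lambda^{3/2}\psi(\lambda x).
\end{equation}
Since $|\nabla|\widetilde{\psi}||\le|\nabla\widetilde{\psi}|$, we have $\E_{\CP}(\widetilde{\psi})\ge\E_{\CP}(|\widetilde{\psi}|)\ge E_{\CP}$. Together with \eqref{upper}, this proves the expansion in Theorem \ref{form}. It also shows that $\E_{\CP}(\widetilde{\psi})=E_{\CP}+\mathcal{O}(\alpha)$.

\head{Non-relativistic limit}

We use the theorem of Lions \cite{Lions} that minimizing sequences for $E_{\CP}$ are relatively compact in $H^1(\RR)$ up to translations.

Take parameters in \eqref{regime} with $\alpha_k\to0$, and let $u_k$ be the corresponding functions $\widetilde{\psi}$. They are bounded in $H^1$, and $(|u_k|)$ is a minimizing sequence for $E_{\CP}$. After translation and extraction, $|u_k|\to\phi_{\CP}$ in $H^1$ and $u_k\rightharpoonup u$ in $H^1$. By Rellich's theorem $|u|=\phi_{\CP}$, so $u_k\to u$ in $L^2$. The Coulomb terms converge, hence
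\[
\nl{\nabla u_k}\to\nl{\nabla\phi_{\CP}}\le\nl{\nabla u}.
\]
So $u_k\to u$ in $H^1$ and $\nl{\nabla u}=\nl{\nabla\phi_{\CP}}$. Write $u=\phi_{\CP}\,\xi$ with $|\xi(x)|=1$. Then $|\nabla u|^2=|\nabla\phi_{\CP}|^2+\phi_{\CP}^2|\nabla\xi|^2$, so $\xi$ is constant. Its lower spinor is zero because $\nl{\chi_e}\lesssim\alpha$. This ends the proof of Theorem \ref{nonrel}.

\head{Form of a minimizer}

As $\overline{P}\in\Odd$, there is a normalized $\psi_+\in\Ran\overline{P}\cap\Ran\Pp$. Then $Q\psi_+=\psi_+$ and $Q\C\psi_+=-\C\psi_+$. The operator $G=Q-N_{\psi_+}$ thus vanishes on $\psi_+$ and $\C\psi_+$. By \eqref{ap3},
\[
m\big(2+\hs{G}^2\big)=m\hs{Q}^2\le E_{1,1}+\frac{\alpha}{2}\ex{\gamma+N}^2\le2m+K\alpha^2 ,
\]
so $\hs{G}\lesssim\alpha$.

We now use the direct rotation of \cite{DK}. Consider the symmetries $S=2\overline{P}-1$ and $S_1=2(\Pm+N_{\psi_+})-1$, and the unitary operator $U=SS_1=1+2GS_1$. Define $A=\frac12\log U$ by the power series of the logarithm at $1$. It is skew-adjoint, vanishes on $\psi_+$ and $\C\psi_+$, and satisfies $\hs{A}\lesssim\alpha$.

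From $\C U\C=U$ and $S_1US_1=U^{-1}$ we get $\C A\C=A$ and $S_1AS_1=-A$. Hence
\[
e^AS_1e^{-A}=e^{2A}S_1=S,
\]
which is the announced formula for $\overline{P}$. Finally $AN_{\psi_+}=N_{\psi_+}A=0$, so $A$ also anticommutes with $2\Pm-1$. This means $A=[[A,\Pm],\Pm]$, and Theorem \ref{form} is proved.\qed

\section{Proofs of the auxiliary results}

\subsection{On the set $\MC$: Lemmas \ref{vacuum}, \ref{parity} and \ref{square}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{vacuum}]
By \eqref{R} and $4\alpha\le\frac12$, we have $\nl{(D_W-\D)f}\le\frac12\nl{\D f}$ for $f\in\hl$. So $\mu(W)\ge\frac12$, and the operators $D_W$, $W\in\BB$, are uniformly bounded. Since $\C$ acts pointwise and commutes with $\Pi_\La$, we have $\C D_W\C=-D_W$, and then $\C\bpi_W\C=1-\bpi_W$.

Fix a contour in the left half-plane that surrounds the negative spectra of all the $D_W$. Then
\begin{equation}\label{cauchy}
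\bpi_{W'}-\bpi_W=\frac{1}{2i\pi}\oint(z-D_{W'})^{-1}(D_{W'}-D_W)(z-D_W)^{-1}\,dz .
\end{equation}
As $\hs{D_{W'}-D_W}\le2\alpha\La\hs{W'-W}$ and $\bpi_0=\Pm$, this shows that $\bpi_W\in\MC$ and that $\gamma_W$ is continuous in $W$.

Now let $Y_n=W_n-W\rightharpoonup0$ and $f\in\hl$. Because of the cut-off, there is a constant $c_\La$ with $\int|Y(x,y)|^2dy\le c_\La\hs{Y}^2$ for all $x$ and all $Y\in\mathcal{X}$. By \eqref{V} and \eqref{R}, the linear maps $Y\mapsto R_Yf(x)$ are then bounded uniformly in $x$. So $R_{Y_n}f\to0$ pointwise and boundedly, hence in $L^2_{\mathrm{loc}}$. Moreover
\[
\int_{|x|>s}|R_{Y_n}f|^2\le\hs{Y_n}^2\sup_{|x|>s}V_f(x).
\]
Since $\widehat{f}\in L^1$, the function $f$ tends to $0$ at infinity, and so does $V_f$ by \eqref{V}. Thus $R_{Y_n}f\to0$ in $L^2$, which means that $D_{W_n}\to D_W$ strongly. The strong convergence of $\bpi_{W_n}$ follows from \eqref{cauchy} by dominated convergence.
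\end{proof}

\begin{proof}[Proof of Lemma \ref{parity}]
Let $X=P-P'$, which is compact, and $Y=1-P-P'$. Then $X^2+Y^2=1$ and $XY=-YX$. Both operators anticommute with $\C$. So the antilinear map $J=\C Y$ commutes with $X$ and satisfies $J^2=-Y^2=X^2-1$.

Let $0<t<1$ and $d=\dim\Ker(X-t)$. In a basis of this space, $J$ acts as $\xi\mapsto M\overline{\xi}$ for a matrix $M$ with $M\overline{M}=t^2-1$. Hence $|\det M|^2=(t^2-1)^d$, and $d$ is even.

It follows that $n(P,P')$ has the same parity as the rank of $\chi_{(s,\infty)}(X)$, for any $s\in(0,1)$. If we choose $s\notin\sigma(X)$, this rank is unchanged by small perturbations of $X$. This proves the first claim. For the second, apply the first along the continuous path $t\mapsto(P,\bpi_{tW})$, $0\le t\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{square}]
Write $\gamma=\gamma_W$, $G=P-\bpi_W=Q-\gamma$ and $S=\operatorname{sign}D_W=\operatorname{sign}\D-2\gamma$. Let $\{\cdot,\cdot\}$ denote the anticommutator. Since $P$ and $\bpi_W$ are projectors, $G^2=\frac12\{S,G\}$. Also
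\[
\tfrac12\{|D_W|,S\}=D_W,\qquad \tfrac12\{T,S\}=\D-\{T,\gamma\}.
\]
Both $G$ and $|D_W|-T=(D_W-\D)S-2\D\gamma$ are Hilbert-Schmidt. We may therefore use the cyclicity of the trace:
\[
\Tr\big((|D_W|-T)G^2\big)=\tfrac12\Tr\big(\{|D_W|-T,S\}G\big)=\Tr\big(T\{\gamma,G\}\big)-\alpha\langle W,G\rangle_{\Ex}.
\]
Adding $\Tr(TG^2)$ to both sides gives
\[
\Tr(|D_W|G^2)=\big[\Tr(TQ^2)-\alpha\langle W,Q\rangle_{\Ex}\big]-\big[\Tr(T\gamma^2)-\alpha\langle W,\gamma\rangle_{\Ex}\big].
\]
This is \eqref{key}, because for every $Y\in\mathcal{X}$
\[
\E(Y)+\frac{\alpha}{2}\ex{Y-W}^2=\Tr(TY^2)-\alpha\langle W,Y\rangle_{\Ex}+\frac{\alpha}{2}\ex{W}^2 .\qedhere
\]
\end{proof}

\subsection{On the operator $\D$: Lemma \ref{free}}\label{sec:free}

Take $\La_0=4$ and write $B_r=B(0,r)$. Let $\mathbf{n}=\mathbf{g}/|\mathbf{g}|$ on $B_\La$ and $\mathbf{n}=0$ outside. Then \eqref{scf} reads $\mathbf{g}=(1,p)+\frac{\alpha}{4\pi^2}\mathbf{u}$ with $\mathbf{u}=|\cdot|^{-2}*\mathbf{n}$.

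The number $M=\sup g_0$ is finite because $|\mathbf{n}|\le1$. The first component of $\mathbf{n}(q)$ is at most $M/\sqrt{1+q^2}$, so by rearrangement
\[
M\le1+\frac{\alpha}{\pi}M\int_0^\La\frac{dr}{\sqrt{1+r^2}} .
\]
Thus $M\le6/5$ if $L_0$ is small, and $1\le|\mathbf{g}|\le K$ on $B_4$.

Next we bootstrap near the origin. Suppose that $\nl{\mathbf{n}}_{W^{k,4}(B_{4-k})}\le K$ for some $k\in\{0,1,2\}$; this is true for $k=0$. Fix $\theta\in C^\infty_c(B_{4-k})$ equal to $1$ near $\overline{B}_{3-k}$. The operator $\nabla|\cdot|^{-2}*$ is a multiple of the Riesz transform, so $\nabla|\cdot|^{-2}*(\theta\mathbf{n})$ is bounded in $W^{k,4}(\RR)$. On $B_{3-k}$, the function $|\cdot|^{-2}*((1-\theta)\mathbf{n})$ has gradient $\mathcal{O}(\log\La)$, and its second and third derivatives are $\mathcal{O}(1)$. As $\alpha\log\La\le L_0$, the function $\mathbf{g}$ is bounded in $W^{k+1,4}(B_{3-k})$. The same then holds for $\mathbf{n}$, by the chain rule and the embedding $W^{1,4}\subset L^\infty$.

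The step $k=2$ gives $\nl{\nabla^2\mathbf{u}}_{W^{1,4}(B_1)}\le K$. Hence $\mathbf{g}$ is $C^2$ on $B_1$, with $|\nabla^2\mathbf{g}|\lesssim\alpha$. Since the first component of $\mathbf{g}$ is even, Taylor's formula gives
\[
|g_0(r)-g_0(0)|+|g_1(r)-vr|\lesssim\alpha r^2,\qquad 0\le r\le1,
\]
and $1\le v\le6/5$ by \eqref{Dform}.

Put $w=|\mathbf{g}|^2-g_0(0)^2$. For $|p|\le1$ we obtain $|w-v^2p^2|\lesssim\alpha p^2$, so $w\ge\frac12p^2$ if $\alpha_0$ is small. For $|p|\ge1$ we have
\[
\tfrac12p^2\le1+p^2-(6/5)^2\le w\lesssim p^2 .
\]
In particular $w\ge0$, so $m=g_0(0)$, and the lemma follows.\qed

{\small
\begin{thebibliography}{99}
\bibitem{ASS} J.~Avron, R.~Seiler and B.~Simon. The index of a pair of projections. \emph{J. Funct. Anal.} 120 (1994), 220--237.
\bibitem{stab} V.~Bach, J.-M.~Barbaroux, B.~Helffer and H.~Siedentop. On the stability of the relativistic electron-positron field. \emph{Comm. Math. Phys.} 201 (1999), 445--460.
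\bibitem{BLS} V.~Bach, E.~H.~Lieb and J.~P.~Solovej. Generalized Hartree-Fock theory and the Hubbard model. \emph{J. Stat. Phys.} 76 (1994), 3--89.
\bibitem{BL} H.~Brezis and E.~H.~Lieb. Minimum action solutions of some vector field equations. \emph{Comm. Math. Phys.} 96 (1984), 97--113.
\bibitem{CLB} E.~Canc\`es and C.~Le~Bris. On the convergence of SCF algorithms for the Hartree-Fock equations. \emph{M2AN Math. Model. Numer. Anal.} 34 (2000), 749--774.
\bibitem{CHO} A.~L.~Carey, C.~A.~Hurst and D.~M.~O'Brien. Automorphisms of the canonical anticommutation relations and index theory. \emph{J. Funct. Anal.} 48 (1982), 360--393.
\bibitem{CI} P.~Chaix and D.~Iracane. From quantum electrodynamics to mean-field theory. I. The Bogoliubov-Dirac-Fock formalism. \emph{J. Phys. B} 22 (1989), 3791--3814.
\bibitem{DK} C.~Davis and W.~M.~Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} 7 (1970), 1--46.
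\bibitem{ptf} C.~Hainzl, M.~Lewin and \'E.~S\'er\'e. Existence of a stable polarized vacuum in the Bogoliubov-Dirac-Fock approximation. \emph{Comm. Math. Phys.} 257 (2005), 515--562.
\bibitem{at} C.~Hainzl, M.~Lewin and \'E.~S\'er\'e. Existence of atoms and molecules in the mean-field approximation of no-photon quantum electrodynamics. \emph{Arch. Ration. Mech. Anal.} 192 (2009), 453--499.
\bibitem{mf} C.~Hainzl, M.~Lewin and J.~P.~Solovej. The mean-field approximation in quantum electrodynamics: the no-photon case. \emph{Comm. Pure Appl. Math.} 60 (2007), 546--596.
\bibitem{L} E.~H.~Lieb. Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation. \emph{Stud. Appl. Math.} 57 (1977), 93--105.
\bibitem{ls} E.~H.~Lieb and H.~Siedentop. Renormalization of the regularized relativistic electron-positron field. \emph{Comm. Math. Phys.} 213 (2000), 673--683.
\bibitem{Lions} P.-L.~Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.
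\bibitem{sok} J.~Sok. Existence of ground state of an electron in the BDF approximation. \emph{Rev. Math. Phys.} 26 (2014); arXiv:1211.3830.
\bibitem{pos} J.~Sok. The positronium in a mean-field approximation of quantum electrodynamics. arXiv:1405.3928 (2014).
\bibitem{dipos} J.~Sok. The positronium and the dipositronium in a Hartree-Fock approximation of quantum electrodynamics. \emph{J. Math. Phys.} 57 (2016), 022304.
\bibitem{Th} B.~Thaller. \emph{The Dirac Equation}. Springer, 1992.
\end{thebibliography}
}

\end{document}
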